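# The persistence rate of a speculative bubble: sharp bounds and a delay Painlevé constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the return time $\tau$ to the equilibrium price in the bubble model of Gadat, Miclo and Panloup, with restoring rate $a$ and memory rate $b$. For all $a,b>0$, we show that $\mathbb P_z[\tau>t]\sim h(z)e^{-\lambda t}$, where
$$\max(\lambda_*^2ab,\,2a^2)\le\lambda(\lambda+a)\le ab+2a^2 .$$
Both constants on the left are optimal. We characterize $\lambda_*\in[1/\sqrt2,1]$ exactly, through the first pole of a distinguished solution of a delay Painlevé equation. In particular, the value conjectured for $\lambda$ is incorrect for every choice of the parameters.

**Keywords:** Speculative bubble; Persistence rate; Random oscillator; Excursion theory; Delay Painlevé equation.

**MSC:** 60J70, 60G15, 35H10, 35P15.

## 1 Introduction

How long can speculation keep a price above its equilibrium value? Gadat, Miclo and Panloup [9] turned this question into a persistence problem for a Gaussian process, and bounded the corresponding rate for part of the parameter range. Our aim is to locate this rate for all parameters, and to determine it when speculation dominates.

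### 1.1 The model and earlier work

In [9], the price $X$ is pulled toward $0$ at rate $a>0$, follows its past trend with a memory of length $1/b>0$, and has volatility $c>0$. With an auxiliary variable $Y$, its evolution is
$$dX_t=((b-a)X_t+Y_t)\,dt+c\,dB_t,\qquad dY_t=-(b^2X_t+bY_t)\,dt. \tag{1}$$
The process starts in $D:=\{(x,y):x>0\}$, and $\tau:=\inf\{t\ge0:X_t=0\}$. When $a<4b$, it turns around the origin with frequency $\omega:=\sqrt{ab-a^2/4}$.

The main theorem of [9] bounds $\mathbb P_z[\tau>t]$ by two exponentials. For the rate $\lambda_0(D)$ of the quasi-stationary distribution, it gives
$$\frac{\ln2}{\pi}\,\omega\le\lambda_0(D)\le4\omega\qquad\text{if }b\ge\Big(1+\frac1{\sqrt2}\Big)a. \tag{2}$$
The left inequality holds for all $a<4b$, and the proof of the right one actually yields $3\omega+a$. The authors expected $\lambda_0(D)$ to be the decay rate from every starting point. They also conjectured that the left inequality is an equality. We know of no later improvement of (2).

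For the stationary version of $X$, the existence of a logarithmic decay rate follows from Feldheim, Feldheim and Mukherjee [8]. General criteria for quasi-stationarity are given in [2, 5]. None of these works evaluates the rate.

Few persistence rates of non-Markovian processes are known exactly. Examples are integrated Brownian motion [13], the integrated Ornstein–Uhlenbeck process [12], and the Ising problem, which Dornic and Conte [7] relate to Painlevé VI. The first-passage problem for the random harmonic oscillator, which appears below as a limit, goes back to Wang and Uhlenbeck [16]; see [1] for a recent study. To our knowledge, its rate had not been determined.

### 1.2 Results

We begin with the shape of the tail.

**Theorem 1.** *For all $a,b,c>0$, there exist $\lambda=\lambda(a,b)>0$ and $h:D\to(0,\infty)$ such that*
$$\forall\,z\in D,\qquad\mathbb P_z[\tau>t]\sim h(z)e^{-\lambda t}\quad\text{as }t\to\infty.$$
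*If $a<4b$, then $h$ is bounded and there are $C,\gamma>0$ such that, for every initial law $m_0$ on $D$ and all $t\ge0$,*
$$\big|e^{\lambda t}\,\mathbb P_{m_0}[\tau>t]-m_0(h)\big|\le Ce^{-\gamma t}.$$

Taking a quasi-stationary $m_0$ gives $\lambda=\lambda_0(D)$. Our main result locates this number.

**Theorem 2.** *There is a universal constant $\lambda_*\in[1/\sqrt2,1]$ such that, for all $a,b>0$,*
$$\max(\lambda_*^2\,ab,\ 2a^2)\ \le\ \lambda(\lambda+a)\ \le\ ab+2a^2. \tag{3}$$
*Moreover, $\lambda/\omega\to\lambda_*$ as $a/b\to0$, and $\lambda/a\to1$ as $a/b\to\infty$. Hence neither $\lambda_*^2$ nor $2$ can be increased on the left of (3).*

The optimal constant is characterized as follows.

**Theorem 3.** *There is a unique function $w$, holomorphic in some right half-plane, such that*
$$w(x)\cdot\frac12\int_{-1}^{1}w(x+iy)\,dy=x \tag{4}$$
*and $w(x)/\sqrt x\to1$ uniformly as $\Re x\to+\infty$. It extends holomorphically to $\{\Re x>-\lambda_*\}$ and has a pole at $-\lambda_*$.*

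Differentiating (4) gives $w(x+i)-w(x-i)=2i\,(x/w(x))'$. Up to a rotation of the variable, this is one of the delay Painlevé equations studied by Halburd and Korhonen [10].

The comparison with (2) is now direct.

**Corollary 4.**

(i) *For all $a,b>0$, we have $\lambda\ge\frac12\sqrt{ab}$. So $\lambda>\omega/2>\frac{\ln2}{\pi}\omega$ whenever $a<4b$, and the conjectured equality never holds.*

(ii) *If $b\ge(1+1/\sqrt2)a$, then $\frac12\omega<\lambda<\frac54\omega$.*

(iii) *No bound $\lambda\le C\omega$ holds on the whole range $a<4b$.*

**Proof.** By (3), $\lambda\ge a$. This gives (iii), since $\omega\to0$ as $a\to4b$. It also gives $2\lambda^2\ge\lambda(\lambda+a)\ge ab/2$, which is (i). In case (ii), $s:=a/\omega\le5/6$, and (3) gives $\lambda/\omega\le\sqrt{1+5s^2/2}-s/2$. This convex function is below $5/4$ at $s=0$ and at $s=5/6$. ∎

**Remark 5.** Equation (4) has the formal solution $\sqrt x\,\big(1-\frac1{48x^2}-\frac{11}{4608x^4}+\cdots\big)$. A rough resummation suggests $\lambda_*\approx0.8$. This value is neither proved nor used here.

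Section 2 gives two other descriptions of the price. Theorem 2 is proved in Section 3 and Theorem 3 in Section 4. Appendix A contains the spectral arguments behind Theorem 1, and Appendix B an elementary computation.

## 2 Preliminaries and reductions

Dividing $(X,Y)$ by $c$, we take unit volatility. From now on, $c$ and $C$ denote positive constants that may change from line to line.

### 2.1 Reduction to an oscillator

Put $U:=-Y/b^2$ and $V:=X-bU$. Then $U'=V$ and $dV=-(aV+abU)\,dt+dB$. Take $1/\sqrt{ab}$ as the unit of time and rescale space accordingly. With $\epsilon:=\sqrt{a/b}$, we get
$$dU_t=V_t\,dt,\qquad dV_t=-(U_t+\epsilon V_t)\,dt+dB_t, \tag{5}$$
and $X$ is a positive multiple of $U+\epsilon V$. We write $Z=(U,V)$ and $z=(u,v)$, and we also allow $\epsilon=0$.

Let $q_t^{\epsilon,\delta}$ be the transition density of (5) killed on leaving $\{u+\delta v>0\}$. The bubble corresponds to $\delta=\epsilon$.

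**Lemma 6.** *Let $\epsilon_0<2$. There are $T,c,C>0$ such that, for all $\epsilon\in[0,\epsilon_0]$ and $\delta\in[0,2]$,*
$$q_T^{\epsilon,\delta}(z,z')\le Ce^{-c(|z|^2+|z'|^2)}.$$

**Proof.** Choose $T$ so that the mean trajectory makes a full turn before time $T-1$. At some time in $[0,T-1]$, the mean of $U+\delta V$ is then at most $-c|z|$, while its variance is bounded. So the probability of surviving until $T-1$ is at most $Ce^{-c|z|^2}$. The density at time $1$ is bounded, so $q_T^{\epsilon,\delta}\le Ce^{-c|z|^2}$.

We also have $q_T^{\epsilon,\delta}\le Ce^{-c|z'-\mathbb E_zZ_T|^2}$. The geometric mean of the two bounds gives the result. ∎

Let $Q_t$ be the semigroup of (5) killed on leaving $H:=\{u>0\}$.

**Proposition 7.** *For $0\le\epsilon<2$, there exist $\theta=\theta(\epsilon)\ge0$, $\gamma>0$ and positive functions $\phi,\phi^*\le Ce^{-c|z|^2}$ on $H$ such that*
$$\big\|e^{\theta t}Q_t\psi-\langle\phi^*,\psi\rangle\phi\big\|_\infty\le Ce^{-\gamma t}\|\psi\|_\infty .$$
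*The function $\phi$ is smooth and $Q_t\phi=e^{-\theta t}\phi$.*

The proof is in Appendix A. We **define** $\lambda_*:=\theta(0)$, the persistence rate of the undamped oscillator $U''+U=\dot B$.

### 2.2 An elliptic representation

We return to the original time unit and set
$$\alpha_1:=\frac{a^2}{a+b},\qquad\alpha_2:=\frac{ab}{a+b},\qquad\kappa:=\sqrt{ab-\alpha_1\alpha_2}.$$
Let $\xi=(\xi_1,\xi_2)$ be the diffusion with generator
$$\mathcal L:=\alpha_1\partial_1^2+\alpha_2\partial_2^2+\mathbf b\cdot\nabla,\qquad\mathbf b(\xi):=(-\alpha_1\xi_1+\kappa\xi_2,\ -\alpha_2\xi_2-\kappa\xi_1).$$
Its invariant law is the standard Gaussian law.

**Lemma 8.** *Under $\mathbb P_{(x,y)}$, the process $\sqrt{2\alpha_1}X$ has the law of $\xi_1$, started from $\xi_1(0)=\sqrt{2\alpha_1}\,x$ and a Gaussian $\xi_2(0)$. The mean of $\xi_2(0)$ is linear in $(x,y)$, and its variance is constant.*

**Proof.** In the stationary regime, $X$ and $\xi_1/\sqrt{2\alpha_1}$ have the same spectral density, namely $(s^2+b^2)/(2\pi|ab-s^2+ias|^2)$. We may therefore identify them.

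The variable $Y_0=-b^2\int_{-\infty}^0e^{bs}X_s\,ds$ depends only on the past. Condition on $(X_0,Y_0)$, and apply the Markov properties of $(X,Y)$ and of $\xi$. This proves the claim for almost every $(x,y)$. Both laws are weakly continuous in $(x,y)$, so it holds everywhere. ∎

The next statement, also proved in Appendix A, defines $\lambda$ and $h$.

**Proposition 9.** *There exist $\lambda\ge0$, $h:D\to(0,\infty)$ and a probability $\nu$ on $(0,\infty)$ such that, for all $z\in D$ and all bounded measurable $\psi$,*
$$e^{\lambda t}\,\mathbb E_z[\psi(X_t);\tau>t]\longrightarrow h(z)\nu(\psi).$$
*The equation $\mathcal L\varphi=-\lambda\varphi$ has a smooth positive solution on $\{\xi_1>0\}$.*

## 3 Estimates of the principal eigenvalue

### 3.1 Upper bound

We use the elementary half of the Donsker–Varadhan formula [6].

**Proposition 10.** *For all $a,b>0$, we have $\lambda(\lambda+a)\le ab+2a^2$.*

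**Proof.** Let $S:=\ln\varphi$ and $\mathsf D:=\mathrm{diag}(\alpha_1,\alpha_2)$. Take $f\in C_c^\infty(\{\xi_1>0\})$ and $r\in\mathbb R$, and put
$$J:=\mathsf D\nabla f+r(\partial_2f,-\partial_1f)-\tfrac12\mathbf bf.$$
The field $f\,(\partial_2f,-\partial_1f)$ has zero divergence. Integrating $\lambda=-\mathcal L\varphi/\varphi$ against $f^2$ therefore gives
$$\lambda\int f^2=\int\big(2fJ\cdot\nabla S-f^2\,\nabla S\cdot\mathsf D\nabla S\big)\le\int J\cdot\mathsf D^{-1}J.$$
By approximation, the resulting inequality applies to $f=f_1(\xi_1)f_2(\xi_2)$, where $f_1\propto\xi_1e^{-s\xi_1^2/2}$ and $f_2\propto e^{-s\xi_2^2/2}$ are normalized in $L^2$.

Write $K_j:=\int f_j'^2$ and $M_j:=\int\xi_j^2f_j^2$. The terms odd in $\xi_2$ vanish, and $\int\xi_jf_jf_j'=-1/2$. Hence
$$\lambda+\frac a2\le(\alpha_1\alpha_2+r^2)\Big(\frac{K_1}{\alpha_2}+\frac{K_2}{\alpha_1}\Big)+\frac{ab}4\Big(\frac{M_1}{\alpha_2}+\frac{M_2}{\alpha_1}\Big)+\frac{r\kappa a}{2\alpha_1\alpha_2}.$$
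Here $K_1=3K_2=3s/2$ and $M_1=3M_2=3/(2s)$. Minimizing over $s>0$ gives
$$\lambda+\frac a2\le\frac{(a+2\alpha_1)\sqrt{ab(\alpha_1\alpha_2+r^2)}+r\kappa a}{2\alpha_1\alpha_2}.$$
Minimizing over $r$ then gives
$$\Big(\lambda+\frac a2\Big)^2\le\frac{ab(a+2\alpha_1)^2-\kappa^2a^2}{4\alpha_1\alpha_2}=\frac{a^2}4+ab+2a^2.\qquad∎$$

### 3.2 Lower bounds

#### 3.2.1 A weighted energy inequality

Let $\mathcal A:=v\partial_u-u\partial_v$. For $g$ locally Lipschitz on $H$, and $F$ Lipschitz with compact support in $H$, set
$$\mathcal E_g(F):=\int\tfrac12F_v^2+\big(\tfrac12\epsilon^2v^2-\mathcal Ag-\tfrac12g_v^2\big)F^2 .$$

**Proposition 11.** *Let $0\le\epsilon<2$. Assume that $|g|\le C(1+|v|)$ and that, for each $\delta>0$, $\int_{u>\delta,\,|z|<R}g_v^2$ grows at most polynomially in $R$. If $\mathcal E_g(F)\ge\ell\int F^2$ for all $F$, then $\theta(\epsilon)+\epsilon/2\ge\ell$.*

**Proof.** With $\Lambda:=\theta+\epsilon/2$, the function $f:=\phi\,e^{-\epsilon|z|^2/2}$ solves
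$$\tfrac12f_{vv}+\mathcal Af-\tfrac12\epsilon^2v^2f=-\Lambda f.$$
Let $\eta$ be a cutoff and $F:=\eta fe^{-g}$. Multiply the equation by $\eta^2fe^{-2g}$ and integrate by parts:
$$\Lambda\int F^2=\mathcal E_g(F)+\int f^2e^{-2g}\big(\eta\mathcal A\eta+\eta\eta_vg_v-\tfrac12\eta_v^2\big). \tag{6}$$
Take $\eta=\eta_1(u/\delta)\,\eta_2(|z|/R)$. Here $\eta_1$ increases from $0$ to $1$ on $[1,2]$, and $\eta_2$ decreases from $1$ to $0$ on $[1,2]$.

Since $f^2e^{-2g}$ has Gaussian decay, the terms containing $\eta_v$ vanish as $R\to\infty$. Radial functions are annihilated by $\mathcal A$, so the remaining term tends to
$$\frac12\int f^2e^{-2g}\,v\,\partial_u\big[\eta_1(u/\delta)^2\big].$$
The contribution of $v>0$ is nonnegative. For $v<0$, we have $\phi(z)\le C\,Q_1\mathbf 1(z)\to0$ as $u\to0$. So the contribution of $v<0$ vanishes as $\delta\to0$, by dominated convergence. Thus $\Lambda\ge\ell$. ∎

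We combine this with the uncertainty inequality
$$\frac12\int(\rho^2F_v^2+\sigma^2v^2F^2)\,dv\ge\frac{\rho\sigma}2\int F^2\,dv,\qquad\rho,\sigma\ge0. \tag{7}$$

#### 3.2.2 The oscillator

**Proposition 12.** *We have $\lambda_*\ge1/\sqrt2$.*

**Proof.** Take $\epsilon=0$ and $g=vG(u)$, with $G$ bounded, Lipschitz and nonincreasing. By (7),
$$\mathcal E_g(F)\ge\int\Big(\sqrt{|G'|/2}+uG-\tfrac12G^2\Big)F^2.$$
Choose $G(u)=2^{1/4}p(2^{3/4}u)$, where $p$ is given by Lemma 19 in Appendix B. With $y=2^{3/4}u$, the bracket equals $2^{-1/2}(\sqrt{2|p'|}+yp-p^2)$, which is at least $2^{-1/2}$. Proposition 11 concludes. ∎

The next bound takes its weight from the undamped problem. This is what produces the optimal constant.

**Proposition 13.** *For $0\le\epsilon<2$, we have $\theta(\epsilon)(\theta(\epsilon)+\epsilon)\ge\lambda_*^2$.*

**Proof.** Fix $0<\ell<\lambda_*$. Using the undamped semigroup, define
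$$\Phi:=1+\ell\int_0^\infty e^{\ell t}Q_t\mathbf 1\,dt.$$
Then $1\le\Phi\le C$ and $\frac12\Phi_{vv}+\mathcal A\Phi=-\ell\Phi$. By Hörmander's theorem, $\Phi$ is smooth on $H$. Identity (6), applied to $\Phi$ with $g=0$ and $\epsilon=0$, shows that $\int_{u>\delta,\,|z|<R}\Phi_v^2$ grows polynomially.

Write $\ln\Phi=S+g_0$, with $S$ even and $g_0$ odd in $v$. The even part of the equation is
$$-\mathcal Ag_0-\tfrac12(\partial_vg_0)^2=\ell+\tfrac12(S_{vv}+S_v^2).$$
Consequently,
$$\int\tfrac12F_v^2-\big(\mathcal Ag_0+\tfrac12(\partial_vg_0)^2\big)F^2=\ell\int F^2+\frac12\int(F_v-S_vF)^2\ge\ell\int F^2.$$
For $r\in(0,1)$, put $g(z):=r\,g_0(z/\sqrt r)$. Since $\mathcal A$ commutes with dilations, a change of variables gives
$$\int\tfrac{r^2}2F_v^2-\big(\mathcal Ag+\tfrac12g_v^2\big)F^2\ge r\ell\int F^2.$$
Add (7) with $\rho=\sqrt{1-r^2}$ and $\sigma=\epsilon$. Proposition 11 then yields
$$\theta+\frac\epsilon2\ge r\ell+\frac\epsilon2\sqrt{1-r^2}.$$
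Optimizing in $r$ and letting $\ell\uparrow\lambda_*$ gives $(\theta+\epsilon/2)^2\ge\lambda_*^2+\epsilon^2/4$. ∎

#### 3.2.3 The price process

**Proposition 14.** *For all $a,b>0$, we have $\lambda\ge a$. If $a<4b$, we also have $\lambda\ge\sqrt{ab}\,\theta(\epsilon)$.*

**Proof.** Work in the original units and start with $U_0>0$. Since $U'=X-bU$, the process $U$ stays positive until $\tau$. This proves the second claim.

Before $\tau$, the ratio $R:=X/U$ satisfies
$$dR=-\big(aR+(R-b)^2\big)\,dt+U^{-1}dB.$$
Hence $\mathbb E[R_t;\tau>t]\le R_0e^{-at}$. The moments of $U_t$ are bounded in $t$. For $0<r<1$, Hölder's inequality therefore gives $\mathbb E[X_t^r;\tau>t]\le Ce^{-rat}$. Proposition 9 with $\psi(x)=\min(x^r,1)$ gives $\lambda\ge ra$, and we let $r\to1$. ∎

### 3.3 The regime $b\gg a$

**Proposition 15.** *As $a/b\to0$, we have $\lambda/\sqrt{ab}\to\lambda_*$.*

**Proof.** Take $T$ from Lemma 6 with $\epsilon_0=1$. Let $\mathsf K_\epsilon$ be the operator on $L^2(\mathbb R^2)$ with kernel $q_T^{\epsilon,\epsilon}$, and let $\pi_n$ be the supremum over starting points of the probability of surviving until $nT$. Lemma 6 gives
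$$\|\mathsf K_\epsilon^{n+2}\|\le C\pi_n,\qquad\pi_{n+2}\le C\|\mathsf K_\epsilon^n\|.$$
By Theorem 1 and Proposition 7, the spectral radius of $\mathsf K_\epsilon$ is thus $e^{-T\lambda/\sqrt{ab}}$ for $\epsilon>0$, and $e^{-T\lambda_*}$ for $\epsilon=0$.

The kernel is the Gaussian transition density multiplied by the probability that $\min(U+\epsilon V)>0$ under the corresponding bridge. The densities and the bridges depend continuously on $\epsilon$.

For $\epsilon=0$ and almost all endpoints, $\min U$ has no atom at $0$ under the bridge. Indeed, with a Lebesgue initial condition, the process is equivalent in law to integrated Brownian motion, whose law is invariant under adding a constant to $U$.

So $q_T^{\epsilon,\epsilon}\to q_T^{0,0}$ almost everywhere. By Lemma 6, the convergence also holds in Hilbert–Schmidt norm. The spectral radius is norm-continuous on compact operators, which finishes the proof. ∎

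**Proof of Theorem 2.** Propositions 10, 12 and 15 give $1/\sqrt2\le\lambda_*\le1$. Propositions 13 and 14 give the left side of (3) when $a<4b$. When $a\ge4b$, the inequality $\lambda\ge a$ suffices, because $2a^2\ge\lambda_*^2ab$. The right side is Proposition 10. The two limits follow from Proposition 15 and from (3). ∎

## 4 Excursions above the minimum and the constant $\lambda_*$

In this section $\epsilon=0$, and $L:=\frac12\partial_v^2+\mathcal A$.

A differentiable path that touches the barrier $u=0$ without crossing it does so at the single point $(0,0)$. Moving the barrier therefore perturbs the resolvent by an operator of rank one, and this leads to (4).

The excursion measures of integrated Brownian motion were studied by Bertoin [3] and Jacob [11]. Proposition 18 is an analogue of Zambotti's integration by parts formula [17]. Deriving nonlinear equations from commutators of finite rank is a familiar method in integrable systems; see for instance [15].

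### 4.1 Splitting at the minimum

Let $\mathbb M_t$ be the law on $[0,t]$ of the *free* process, for which $V$ is a Brownian motion and $U'=V$, with $Z_0$ distributed according to Lebesgue measure. It is invariant under the reversal $(U_s,V_s)\mapsto(U_{t-s},-V_{t-s})$, and under the addition of an affine function to $U$.

By Girsanov's theorem, the oscillator has law $\Gamma_t\cdot\mathbb M_t$, where
$$\Gamma_t:=\exp\Big(U_0V_0-U_tV_t+\int_0^t\big(V_s^2-\tfrac12U_s^2\big)\,ds\Big).$$
This weight is multiplicative and invariant under reversal.

Let $m$ be the minimum of $U$ on $[0,t]$. It is attained at a unique time $S$ almost everywhere, because the concave function $\beta\mapsto\min_s(U_s+\beta s)$ is differentiable for almost every $\beta$.

**Lemma 16.** *There is a $\sigma$-finite measure $n$ on paths issued from $(0,0)$ with the following properties. Put $\zeta:=\inf\{s>0:U_s=0\}$ and $\hat n:=\int_0^\infty n(Z|_{[0,t]}\in\cdot\,;\zeta>t)\,dt$.*

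(i) *Under $n$, at positive times before $\zeta$, the path evolves as the free process.*

(ii) *Under $\int dt\,\mathbb M_t$ restricted to $\{0<S<t\}$, the triple $(m,\ U_{S-\cdot}-m,\ U_{S+\cdot}-m)$ has law $dm\otimes\hat n\otimes\hat n$.*

(iii) *The scaling $U\mapsto N^{3/2}U_{\cdot/N}$ maps $\hat n$ to $N^{-3/4}\hat n$. In particular, $n(\zeta>t)=ct^{-1/4}$.*

**Proof.** Translation invariance gives the factor $dm$. So we may take $U_0=0$, with $V_0$ distributed according to Lebesgue measure. The event $\{0<S<t\}$ forces $V$ to vanish, so it has finite mass. By scaling, this mass is $c\sqrt t$.

The pair $(U_s-\min_{[0,s]}U,\,V_s)$ is a continuous strong Markov process. The origin is regular for itself, since $U$ started there takes both signs immediately. Let $n$ be the Itô measure of the excursions away from the origin [4, Chapter III]. Property (i) is its Markov property.

On $\{0<S<t\}$, the time $S$ is exactly the left endpoint of an excursion whose first coordinate stays positive until $t$. By the compensation formula, the two pieces of the path thus have a product law $\hat n'\otimes\hat n$.

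Reversal exchanges the two pieces, so $\hat n'$ is proportional to $\hat n$. We normalize $n$ to make them equal. Finally, the scaling multiplies the measure $dt\,dV_0$ by $N^{-3/2}$, which gives (iii). ∎

Define measures on $H$ by
$$e_t(\psi):=n[\Gamma_t\,\psi(Z_t);\zeta>t],\qquad E_x:=\int_0^\infty e^{-xt}e_t\,dt.$$
By (i), $e_{t+s}=e_tQ_s$.

Fix a nonzero, nonnegative $\psi_1\in C_c^\infty(H)$. For $N\ge1$, let $\psi_N(u,v):=\psi_1(N^{3/2}u,N^{1/2}v)$, and let $K_N$ be its support.

**Lemma 17.** *For all $t>0$ and $N\ge1$,*
$$e_t(H)\le Ct^{-1/4},\qquad e_t(K_N)\le Ct^{-1/4}(1+Nt)^{-2}. \tag{8}$$
*On $\{\Re x>-\lambda_*\}$, $E_x$ is a nonzero finite measure depending holomorphically on $x$. There is $M$ such that*
$$|E_x(\psi_N)|\ge cN^{-3/4}\qquad\text{if }\Re x\ge0\text{ and }N\ge M(1+|x|). \tag{9}$$

**Proof.** While it is positive, the oscillator stays below the free process driven by the same noise. On $\{\sup_{[0,s]}|V|\le1\}$, we have $\Gamma_s\le e^{2s}$. By the Markov property at time $s<t$, this event therefore contributes at most $e^{2s}n(\zeta>t)$ to $e_t(H)$. Letting $s\downarrow0$ proves the first bound.

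The transition density of the oscillator is at most $\pi^{-1}(t^2-\sin^2t)^{-1/2}$, and $K_N$ has area $CN^{-2}$. For $t\le2$, the relation $e_t=e_{t/2}Q_{t/2}$ gives $e_t(K_N)\le CN^{-2}t^{-9/4}$. For $t\ge2$, the relation $e_t=e_1Q_{t-2}Q_1$ and Proposition 7 give
$$e_t(H)\le Ce^{-\lambda_*t},\qquad e_t(K_N)\le CN^{-2}e^{-\lambda_*t}. \tag{10}$$
This proves (8) and the holomorphy.

After the scaling of Lemma 16, the weight $\Gamma$ tends to $1$ pointwise as $N\to\infty$. Fatou's lemma gives, for some $c_0>0$ and all large $N$,
$$\int_0^{1/N}e_t(\psi_N)\,dt\ge4c_0N^{-3/4}.$$
By (8), we can fix $T\ge1$ so that $\int_{T/N}^\infty e_t(\psi_N)\,dt\le c_0e^{-2\lambda_*}N^{-3/4}$. If $N\ge2T|x|$, then $\Re e^{-xt}\ge1/2$ on $[0,T/N]$, and (9) follows.

For a fixed $x$ with $-\lambda_*<\Re x<0$, the same argument applies, with an additional error $O(N^{-2})$ coming from (10). Thus $E_x\ne0$ there too. ∎

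### 4.2 Moving the barrier

Let $g$ solve $(\partial_s^2+1)^2g=0$, and put $k:=g''+g$ and
$$A_g(s):=g(s)\partial_u+g'(s)\partial_v-k(s)v+k'(s)u .$$
A bar over a measure denotes its image under $v\mapsto-v$.

**Proposition 18.** *For $\psi\in C_c^\infty(H)$ and almost every $t>0$, we have, as distributions on $H$,*
$$A_g(0)Q_t\psi-Q_tA_g(t)\psi=\int_0^tg(s)\,e_{t-s}(\psi)\,\bar e_s\,ds. \tag{11}$$

**Proof.** By linearity, we may assume that $g$ is real. For $\chi\in C_c^\infty(H)$, set
$$I(r):=\mathbb M_t\big[\Gamma_t\,\chi(Z_0)\psi(Z_t);\ U>rg\text{ on }[0,t]\big].$$
We compute $I'(0)$ in two ways.

First, shift $U$ by $rg$. The noise $dB=dV+U\,ds$ is shifted by $rk\,ds$. Since $k''+k=0$, we have $\int_0^tk\,dB=[kV-k'U]_0^t$. The Cameron–Martin formula therefore gives
$$I'(0)=\big\langle\chi,\ Q_tA_g(t)\psi-A_g(0)Q_t\psi\big\rangle.$$

Second, write $U=m+\widetilde U$, with $\min\widetilde U=0$. The constraint becomes $m>m_r$, where
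$$m_r:=\max(rg-\widetilde U)=rg(S)+o(r),\qquad|m_r|\le|r|\sup_{[0,t]}|g|.$$
Paths with $S\in\{0,t\}$ do not contribute for small $r$, because $\chi$ and $\psi$ vanish near $u=0$. When $m=0$ and $0<S<t$, the weight $\Gamma_t$ is the product of the weights of the two pieces. Lemma 16 then gives
$$I'(0)=-\int_0^tg(s)\,\bar e_s(\chi)\,e_{t-s}(\psi)\,ds,$$
provided we can differentiate under the integral.

To justify this, note that $\ln\Gamma_t(m+\widetilde U)+tm^2/2$ is affine in $m$. Hence
$$\sup_{|m|\le1}\Gamma_t(m+\widetilde U)\le C_t\int_{-2}^2\Gamma_t(m+\widetilde U)\,dm.$$
The difference quotients are thus dominated by a function whose integral is at most $C\,\mathbb M_t[\Gamma_t;Z_0\in K]=C|K|$, for some compact set $K$. ∎

For $\mu=\pm i$, define
$$A_\mu:=\partial_u+\mu\partial_v,\qquad B_\mu:=\partial_v-2\mu v-2u.$$
The choices $g=e^{\mu s}$ and $g=se^{\mu s}$ give $A_g(s)=e^{\mu s}A_\mu$ and $A_g(s)=e^{\mu s}(sA_\mu+B_\mu)$, respectively. Direct computation shows that
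$$[A_\mu,A_{-\mu}]=[A_\mu,B_\mu]=0,\qquad[A_{-\mu},B_\mu]=-4,\qquad[L,A_\mu]=-\mu A_\mu,\qquad B_iA_{-i}-B_{-i}A_i=-4iL.$$

Let $G_x:=\int_0^\infty e^{-xt}Q_t\,dt$. A prime denotes $\partial_x$. We write $EA$ for $\psi\mapsto E(A\psi)$, and $\bar E\otimes E$ for $\psi\mapsto E(\psi)\bar E$. For $\Re x>-\lambda_*$, the Laplace transforms of (11) are the following identities on $C_c^\infty(H)$:
$$A_\mu G_x-G_{x-\mu}A_\mu=\bar E_{x-\mu}\otimes E_x, \tag{12}$$
$$B_\mu G_x-G_{x-\mu}B_\mu+G'_{x-\mu}A_\mu=-\bar E'_{x-\mu}\otimes E_x. \tag{13}$$
On test functions, $G_x(x-L)\psi=\psi$ and $A_\mu(x-L)=(x-\mu-L)A_\mu$. Applying (12) to $(x-L)\psi$ therefore gives
$$E_xL=xE_x. \tag{14}$$

### 4.3 Proof of Theorem 3

**Step 1. A linear system for $E_x$.** Write (12) and (13) at the point $x+\mu$. Apply $A_\mu$ to (13) and $B_\mu$ to (12), and subtract:
$$-A_\mu G_xB_\mu+A_\mu G'_xA_\mu+B_\mu G_xA_\mu=-(A_\mu\bar E'_x+B_\mu\bar E_x)\otimes E_{x+\mu}.$$
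Expand the three terms on the left using (12), its derivative, and (13). All the resolvents cancel, leaving
$$\bar E_{x-\mu}\otimes(E_xB_\mu-E'_xA_\mu)=(A_\mu\bar E'_x+B_\mu\bar E_x)\otimes E_{x+\mu}.$$
Since $E$ never vanishes, there is a holomorphic function $W_\mu$ on $\{\Re x>-\lambda_*\}$ such that
$$E_xB_\mu-E'_xA_\mu=W_\mu(x)E_{x+\mu},\qquad A_\mu\bar E'_x+B_\mu\bar E_x=W_\mu(x)\bar E_{x-\mu}.$$
Under $v\mapsto-v$, the second identity becomes $E_xB_{-\mu}-E'_xA_{-\mu}=W_\mu(x)E_{x-\mu}$. Hence $W_i=W_{-i}=:W$, and
$$E_xB_\mu-E'_xA_\mu=W(x)E_{x+\mu},\qquad\mu=\pm i. \tag{15}$$
Compose (15) on the right with $A_{-\mu}$, subtract the two cases, and use (14). This gives
$$W(x)\,(E_{x-i}A_i-E_{x+i}A_{-i})=4ixE_x.$$
So $\widetilde W(x):=2x/W(x)$ is holomorphic on the same half-plane, and
$$E_{x-i}A_i-E_{x+i}A_{-i}=2i\widetilde W(x)E_x. \tag{16}$$

**Step 2. Compatibility.** Apply the operation $F_x\mapsto F_xB_i-F'_xA_i$ to (16). By (15) and the commutation relations, the left side becomes
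$$W(x-i)E_xA_i-W(x+i)E_{x+2i}A_{-i}+4E_{x+i}.$$
By (16) at the point $x+i$, this equals
$$\big(W(x-i)-W(x+i)\big)E_xA_i+4ixE_{x+i}.$$
The right side becomes $4ixE_{x+i}-2i\widetilde W'(x)E_xA_i$.

For real $x$, we have $E_xA_i\ne0$. Otherwise the real, finite, nonzero measure $E_x$ would have zero gradient on $H$. By analytic continuation,
$$2i\widetilde W'(x)=W(x+i)-W(x-i). \tag{17}$$

**Step 3. Behaviour at infinity.** Take $g(t)=te^{\mu t}-\sin t$. By (15) and (16),
$$\int_0^\infty e^{-xt}e_t(A_g(t)\psi_N)\,dt=\big(W(x-\mu)-\widetilde W(x)\big)E_x(\psi_N).$$
We have $|g|\le Ct^2$, $|g'|\le Ct$ and $|k|+|k'|\le C$. Hence
$$|A_g(t)\psi_N|\le CN^{-1/2}(1+Nt)^2\,\mathbf 1_{K_N}.$$
Use (8) and (9) with $N=M(1+|x|)$. For $\Re x\ge1$, we obtain
$$|W(x\pm i)-\widetilde W(x)|\le C\varrho(x),\qquad\varrho(x):=|x|^{1/4}(\Re x)^{-3/4}.$$
By (17), $\widetilde W'=O(\varrho)$. It follows that $W(x+iy)-\widetilde W(x)=O(\varrho(x))$ for $|y|\le1$.

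Now $W^2-2x=W(W-\widetilde W)$ and $\varrho(x)\le|x|^{1/2}/\Re x$. So $W^2/(2x)\to1$ uniformly as $\Re x\to\infty$.

Write $\mathcal Mf(x):=\frac12\int_{-1}^1f(x+iy)\,dy$. By (17), $\widetilde W-\mathcal MW$ is constant. On the real axis it is $O(x^{-1/2})$, so it vanishes. For the appropriate sign, $w:=\pm W/\sqrt2$ therefore satisfies (4) and $w/\sqrt x\to1$.

**Step 4. The pole.** By Proposition 7,
$$e_t(\psi)=e_1(Q_{t-1}\psi)=e^{-\lambda_*t}\big(c\langle\phi^*,\psi\rangle+O(e^{-\gamma t})\big).$$
So $E_x$ extends meromorphically to $\{\Re x>-\lambda_*-\gamma\}$, with a single pole, located at $-\lambda_*$. The left side of (16) is regular at that point. Hence $\widetilde W$ extends holomorphically there and vanishes, and $W=2x/\widetilde W$ has a pole.

**Step 5. Uniqueness.** Let $w_1,w_2$ be two solutions and $d:=w_1-w_2$. Then $d\,\mathcal Mw_1+w_2\,\mathcal Md=0$. So $d=-(1+o(1))\mathcal Md$, uniformly as $\Re x\to\infty$.

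The function $F:=d/x^2$ is $O(|x|^{-3/2})$. By the Paley–Wiener theorem, it is the Laplace transform of a function $f$. Then $\mathcal MF$ is the Laplace transform of $f(t)\frac{\sin t}t$.

Let $\|\cdot\|$ be the $L^2$ norm on the line $\Re x=\sigma$. We have $\|x^{-2}\mathcal Md-\mathcal MF\|\le C\|F\|/\sigma$. Therefore $\|F+\mathcal MF\|\le o(1)\|F\|$ as $\sigma\to\infty$.

On the other hand, $1+\frac{\sin t}t\ge\frac12$, so Plancherel's theorem gives $\|F+\mathcal MF\|\ge\frac12\|F\|$. Thus $F=0$. ∎

## 5 Conclusion

The tail of the return time is asymptotically exponential for all parameters. Even with $\lambda_*^2$ replaced by $1/2$, the bounds (3) determine its rate within a factor of two. When $b\gg a$, the rate is asymptotic to $\lambda_*\omega$, with $\lambda_*$ specified by (4).

We have not found the exact value of $\lambda(a,b)$ at a fixed ratio $a/b$. In that case, a path touching the barrier retains the value of $U$, so the rank-one structure of Section 4 is lost. We also have no closed form for $\lambda_*$, and we do not claim that the coefficient of $ab$ on the right of (3) is optimal.

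## Appendix A. Existence of the rates

We use Jentzsch's theorem [14, Theorem V.6.6], in the following form. A Hilbert–Schmidt operator with an almost everywhere positive kernel has a positive spectral radius. This radius is an algebraically simple eigenvalue, with positive left and right eigenfunctions, and the rest of the spectrum has strictly smaller modulus.

Suppose that such an operator is the value at some time of a positive semigroup $(P_t)$ that is locally bounded on $L^2$. Each $P_t$ commutes with it. So, for some $\theta\in\mathbb R$, $\gamma>0$ and positive $\phi,\phi^*$,
$$\|e^{\theta t}P_t-\phi\otimes\phi^*\|_{L^2\to L^2}\le Ce^{-\gamma t}. \tag{18}$$

In both applications below, the killed kernel is positive everywhere. Indeed, it is the Gaussian density times the probability that a bridge stays in an open half-plane. The support of the bridge contains every smooth path with the prescribed endpoints (satisfying $U'=V$ in the case of the oscillator), and some such path stays in the half-plane.

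**Proof of Proposition 7.** By Lemma 6, $Q_T$ is Hilbert–Schmidt on $L^2(H,dz)$, so (18) applies. The same lemma shows that $Q_T$ maps $L^\infty$ to $L^2$ and $L^2$ to $L^\infty$. Writing $Q_{t+2T}=Q_TQ_tQ_T$ gives the uniform estimate.

The Gaussian decay of $\phi$ and $\phi^*$ follows from their eigenvalue equations. The smoothness of $\phi$ follows from Hörmander's theorem. ∎

**Proof of Proposition 9 and Theorem 1.** Let $\mathfrak g$ be the standard Gaussian density and $p_t$ the transition density of $\xi$. The covariance of $\xi(t)$ tends to the identity, and the linear map giving its mean tends to zero. So, for every $\beta>0$ and all large $T$,
$$\|p_T(\xi,\cdot)/\mathfrak g\|_{L^2(\mathfrak g)}\le Ce^{\beta|\xi|^2}. \tag{19}$$
The semigroup of $\xi$ killed on $\{\xi_1=0\}$ is a contraction semigroup on $L^2(\mathfrak g)$. By (19), it is eventually Hilbert–Schmidt. Thus (18) holds, with a rate that we call $\lambda$ and a right eigenfunction $\varphi$. This eigenfunction is smooth by ellipticity.

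By (19), estimate (18) also holds pointwise, with an additional factor $C_\beta e^{\beta|\xi|^2}$. Average it against the initial law of Lemma 8. For every $\beta>0$, we get
$$\big|e^{\lambda t}\,\mathbb E_z[\psi(X_t);\tau>t]-h(z)\nu(\psi)\big|\le C_\beta\,e^{\beta|z|^2-\gamma t}\|\psi\|_\infty, \tag{20}$$
where $h$ is a positive multiple of the corresponding average of $\varphi$. This proves Proposition 9 and the first part of Theorem 1. The positivity of $\lambda$ comes from Proposition 14.

If $a<4b$, take $\psi=1$ and apply the Markov property at the time given by Lemma 6. For small $\beta$, the integral of $e^{\beta|z'|^2}$ against the killed kernel is bounded uniformly in the starting point. Hence $h$ is bounded, and (20) holds without the factor $e^{\beta|z|^2}$. Integrating against $m_0$ completes the proof. ∎

## Appendix B. An auxiliary function

**Lemma 19.** *There is a bounded, Lipschitz, decreasing function $p$ on $[0,\infty)$ such that $\sqrt{2|p'(y)|}\ge1+p(y)^2-yp(y)$ almost everywhere.*

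**Proof.** Let $y_1:=0.28$. Put $j(r):=1+r^2$ for $r>1$, and $j(r):=2r-y_1$ for $y_1/2<r\le1$. Define $p=p(y)$ by
$$y=y_1+\int_p^1\frac{2\,dr}{j(r)^2}.$$
Since $\int_1^\infty2(1+r^2)^{-2}dr=\frac\pi4-\frac12>y_1$, the value $p(0)$ is finite. The function $p$ decreases to $y_1/2$, and $\sqrt{2|p'|}=j(p)$.

The inequality is immediate when $p>1$. When $p\le1$, we have
$$y=y_1+\frac{2(1-p)}{(2-y_1)(2p-y_1)},$$
so that
$$j(p)-1-p^2+yp=(1-p)\Big[\frac{2p}{(2-y_1)(2p-y_1)}-(1+y_1-p)\Big].$$
The bracket has the sign of $3.44p^2-2.8848p+0.616448$. This polynomial is positive, because $2.8848^2<8.33<8.48<4\times3.44\times0.616448$. ∎
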